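\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Op}{\operatorname{Op}_h}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Concentration on classical periodic orbits]{Nonlinear Schr\"odinger equation: concentration on the periodic orbits of the Lorentz force}
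\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the semiclassical equation
\[
(ih\nabla+A)^2u+(U-E)u=|u|^{p-2}u,
\]
in $\R^n$ or on a closed manifold, in the classically allowed region $U<E$. We prove that a nondegenerate periodic orbit of the classical charged particle, with embedded trajectory and a mild condition on the magnetic field along it, is the concentration set of exact solutions. This holds for every small $h$ and for most energies in a window of size $h$. No symmetry is assumed, the field may be of any size, and the orbit may be unstable. The nonlinear potential $|u|^{p-2}$ has size $h^{1-\delta}$ with $\delta>0$ arbitrarily small, and the exponent $1$ is optimal. As a consequence, on a closed negatively curved manifold whose prime closed geodesics are simple, every invariant probability measure of the geodesic flow is the semiclassical measure of a sequence of solutions of $-\Delta u-Eu=|u|^{p-2}u$.

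\smallskip\noindent
\emph{Keywords.} Nonlinear Schr\"odinger equation; magnetic field; concentration on curves; periodic orbits; semiclassical measures; resonance.
\end{abstract}

\section{Introduction}

A charged nonlinear wave in a magnetic potential $A$ and an electric potential $U$ evolves according to
\[
ih\,\partial_t\Psi=(ih\nabla+A)^2\Psi+U\Psi-|\Psi|^{p-2}\Psi ,
\]
where $h$ is the Planck constant and $p>2$. Its standing waves $\Psi=e^{-iEt/h}u(x)$ are given by the solutions of
\begin{equation}\label{eq:main}
(ih\nabla+A)^2u+(U-E)u=|u|^{p-2}u\qquad\text{on }M .
\end{equation}
Here $(M,g)$ is either the Euclidean space $\R^n$ or a closed Riemannian manifold of dimension $n\ge2$. The real $1$-form $A$ and the real function $U$ are smooth, and $B=dA$ is the magnetic field. The corresponding classical particle follows the flow of the Hamiltonian vector field $X_H$ of
\[
H(x,\xi)=|\xi-A(x)|^2+U(x),
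\]
that is, Newton's law with the Lorentz force. The purpose of the semiclassical limit $h\to0$ is to recover this mechanics from \eqref{eq:main}.

Most of what is known concerns $E<\inf U$. Since the work of Floer and Weinstein \cite{FW}, solutions have been found that concentrate at critical points of $U$, and a magnetic field affects their phase but not their location at leading order \cite{Ku,CS}. The borderline frequency $E=\inf U$ was studied by Byeon and Wang \cite{BW}. Concentration on sets of positive dimension, for $A=0$, was obtained on spheres by Ambrosetti, Malchiodi and Ni \cite{AMN}, on plane curves by del Pino, Kowalczyk and Wei \cite{DKW}, and on general submanifolds in \cite{MSY}. Mahmoudi, Malchiodi and Montenegro \cite{MMM} treated complex solutions that carry a small momentum along a curve.

Bonheure, Cingolani and Nys \cite{BCN} discovered that the magnetic field does move the concentration set once this set is a curve. Assuming cylindrical symmetry in $\R^3$ and $E\le\inf U$, they constructed solutions concentrating on a circle whose radius depends on $A$. They asked how far this influence of the field extends beyond their symmetric setting; see \cite{WZ} for plane curves. In all these results the concentration set lies in $\{U\ge E\}$, where a classical particle of energy $E$ cannot move. The limit curves are critical points of functionals that depend on $p$.

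In the allowed region $\{U<E\}$ the natural candidates are the periodic orbits of $H$. The linear theory gives approximate eigenfunctions along \emph{stable} orbits \cite{Ral}, but it forbids strong localization on hyperbolic ones \cite{BZ}. In negative curvature, Anantharaman \cite{An} proved that eigenfunctions of the Laplacian cannot concentrate entirely on a closed geodesic, and the quantum unique ergodicity conjecture \cite{RS} predicts that they equidistribute. The idea that a nonlinear term can keep a wave concentrated for all times goes back to A.~Weinstein \cite{AW}, who carried it out for a cubic wave equation on the two-sphere. For the Schr\"odinger equation, Thomann \cite{Th} and Albin, Christianson, Marzuola and Thomann \cite{ACMT} constructed \emph{approximate} nonlinear standing waves near elliptic closed geodesics. Point-like solitons are also known to follow the Lorentz dynamics for finite times \cite{Sq}. We are not aware of exact standing waves concentrating on a periodic orbit in the absence of symmetry, even a stable one.

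In this paper we construct them. Put $d=n-1$ and fix an energy $E_0$. If $M=\R^n$, we assume that $\liminf_{|x|\to\infty}U>E_0$. Our hypotheses are the following.
\begin{itemize}
\item[(H1)] $p>2$, $(d-2)p<2d$ and $p\ne2+4/d$.
\item[(H2)] $\Gamma$ is a periodic orbit of $H$, of energy $E_0$ and minimal period $T$. Its projection $\gamma:\R/T\Z\to M$ is an embedding, and $1$ is not an eigenvalue of its linearized Poincar\'e map.
\item[(H3)] The magnetic force $B(\dot\gamma(t),\cdot)$ vanishes either for all $t$, or only on a set of measure zero.
\end{itemize}
Condition (H3) is automatic if $B=0$, or if the data are real analytic. Let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^{p-1}$ in $H^1(\R^d)$. Define $\Lambda$ on $\gamma$ by
\[
\Lambda=c_\Gamma\,(E_0-U)^{-\frac{p-2}{4-d(p-2)}},\qquad\text{with $c_\Gamma>0$ such that }\ 2\int_0^T\Lambda(\gamma(t))\,dt=1 .
\]

\begin{theorem}\label{thm:main}
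Assume {\rm(H1)--(H3)} and let $0<\delta\le1/7$. For every small $h>0$ there is a set $\mathcal E_h\subset[E_0-h,E_0+h]$, with $|\mathcal E_h|/2h\to1$ as $h\to0$, such that \eqref{eq:main} has a solution $u\in C^2(M)\cap L^2(M)$ for every $E\in\mathcal E_h$. As $h\to0$, the following hold uniformly in $E\in\mathcal E_h$.
\begin{itemize}
\item[(i)] If $\hat x$ is the point of $\gamma$ closest to $x$, then, uniformly in a neighbourhood of $\gamma$,
\[
|u(x)|=h^{\frac{1-\delta}{p-2}}\Big[\Lambda(\hat x)^{\frac1{p-2}}\,Q\Big(\sqrt{\Lambda(\hat x)}\,\frac{\dist(x,\gamma)}{h^{(1+\delta)/2}}\Big)+o(1)\Big].
\]
\item[(ii)] On $\{\dist(x,\gamma)\ge h^{1/2}\}$, the $L^2$ and $L^\infty$ norms of $u$ are $O(h^N)$ for every $N$.
\item[(iii)] For every $a\in C_c^\infty(T^*M)$,
\[
\frac1{\|u\|_{L^2}^{2}}\int_M\Op(a)u\;\bar u\ \longrightarrow\ \frac1T\int_0^Ta(\Gamma(t))\,dt .
\]
\end{itemize}
\end{theorem}

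Thus the magnetic field locates these solutions through the Lorentz force itself, and their concentration set does not depend on $p$.

\begin{example}\rm
In $\R^3$ take $A=\frac{B_0}2(-x_2,x_1,0)$ with $B_0\neq0$, and $U=x_1^2+x_2^2+\varpi^2x_3^2$ with $\varpi>0$. Put $\varpi_\pm=(B_0^2+4)^{1/2}\pm B_0$. Each level $E_0>0$ contains two circular orbits, of radii $2\sqrt{E_0}\,(4+\varpi_\pm^2)^{-1/2}$. They satisfy (H2) and (H3) if none of the ratios $\varpi_\mp/\varpi_\pm$ and $2\varpi/\varpi_\pm$ is an integer. Both conditions survive small smooth perturbations of $A$ and $U$, symmetric or not.
\end{example}

Theorem \ref{thm:main} appears to be new even when $A=0$ and $U=0$. After scaling, it then concerns the nonlinear eigenfunctions of a closed manifold,
\begin{equation}\label{eq:eig}
-\Delta u-Eu=|u|^{p-2}u,\qquad E\to+\infty .
\end{equation}
By a semiclassical measure of such solutions we mean one of $u/\|u\|_{L^2}$, with $h=E^{-1/2}$.

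\begin{theorem}\label{thm:geo}
Let $M$ be closed and assume {\rm(H1)}.
\begin{itemize}
\item[(i)] Let $\Gamma\subset S^*M$ be a simple nondegenerate closed geodesic and let $0<\delta\le 1/7$. For all $E$ in a subset of $\R^+$ of density one, \eqref{eq:eig} has a solution with $\|u\|_\infty^{p-2}\asymp E^{(1+\delta)/2}$. The only semiclassical measure of this family is the invariant probability measure on $\Gamma$.
\item[(ii)] Assume that $M$ has negative sectional curvature and that its prime closed geodesics are simple. Then every invariant probability measure of the geodesic flow on $S^*M$ is the semiclassical measure of a sequence of solutions of \eqref{eq:eig} with $\|u\|_\infty^{p-2}=E^{1/2+o(1)}$.
\item[(iii)] Assume that $M$ has negative sectional curvature. No semiclassical measure of a sequence of solutions with $\|u\|_\infty^{p-2}=o(E^{1/2}/\log E)$ is carried by one closed geodesic.
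\end{itemize}
\end{theorem}

Part (iii) is a direct consequence of \cite{An,AN}. We include it because it shows that the exponent $1/2$, and hence the condition $\delta>0$ in Theorem \ref{thm:main}, cannot be improved. Just above this threshold, (ii) says that the only restriction left on semiclassical measures is their invariance. The hypothesis of (ii) holds for generic negatively curved metrics in dimension $n\ge3$ \cite{Ra}, and for infinitely many hyperbolic three-manifolds \cite{CR}. For linear quasimodes of logarithmic width, a statement like (ii) is in \cite{EN}.

\begin{remark}\rm
We do not treat orbits that cross themselves, nor the exponent $p=2+4/d$, for which the mass of the transversal soliton is independent of its width. The cubic equation is therefore covered for $n=2$ and $n=4$, but not for $n=3$. We make no claim about the energies outside $\mathcal E_h$, or about stability.
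\end{remark}

The difficulty is the linearized operator. When $E<\inf U$, it is coercive away from the concentration set. Here it has about $h^{1-n}$ eigenvalues in a window of size $h$ around zero, with eigenfunctions that may fill the allowed region. As in \cite{MM}, we find spectral gaps by following the eigenvalues as a parameter varies, but now the derivative of the operator has no sign. We compute the speed of a small eigenvalue from the semiclassical measure of its eigenfunction, in the spirit of \cite{Ha}, together with a blow-up at the curve. A virial identity turns the contribution of the curve into the second variation of the soliton. Conservation laws then supply the orthogonality relations under which this second variation is positive \cite{MW}. One mode moves the wrong way: a wave guided by the soliton and travelling backwards along $\gamma$. It is either deflected by the magnetic force or excluded by a quantization rule, and this is the role of (H3).

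Section \ref{sec:frame} sets up coordinates near the orbit, and Section \ref{sec:limit} collects the properties of the transversal soliton. Approximate solutions are built in Section \ref{sec:approx}. Section \ref{sec:asym} contains the main estimate. Theorem \ref{thm:main} is proved in Section \ref{sec:sol} and Theorem \ref{thm:geo} in Section \ref{sec:geo}.

\section{The geometric framework}\label{sec:frame}

All scalar products are real. We write $\langle\phi,\phi'\rangle=\operatorname{Re}\int_M\phi\overline{\phi'}$ and $(f,f')=\operatorname{Re}\int_{\R^d}f\overline{f'}\,dy$, and $\|\cdot\|$ denotes $L^2$ norms. We put $D=-i\partial$ and $\cN(u)=|u|^{p-2}u$. We fix an even function $\omega\in C_c^\infty((-2,2))$ with $0\le\omega\le1$ and $\omega=1$ on $[-1,1]$, all of whose positive powers are smooth.

\subsection{The magnetic operator}
Let $P$ be the Friedrichs extension of $(ih\nabla+A)^2+U$, and let $\Sigma=\{H=E_0\}$. This set is compact.

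\begin{lemma}\label{lem:P}
{\rm(i)} For some $\epsilon_0>0$, the spectrum of $P$ below $E_0+\epsilon_0$ consists of $O(h^{-n})$ eigenvalues.

{\rm(ii)} If $\phi\in D(P)$ and $|P\phi|\le C_0|\phi|+|f|$, then $\|\phi\|_\infty\le C(h^{-n/2}\|\phi\|+\|f\|_\infty)$.
\end{lemma}

\begin{proof}
For (i), Neumann bracketing reduces matters to a compact region, where $|ih\nabla\phi+A\phi|^2\ge\frac12h^2|\nabla\phi|^2-C|\phi|^2$. For (ii), the diamagnetic inequality gives $|\phi|\le(1-h^2\Delta)^{-1}(C|\phi|+|f|)$. We iterate this $j>n/4$ times. The operator $(1-h^2\Delta)^{-1}$ contracts $L^\infty$, and its $j$-th power maps $L^2$ to $L^\infty$ with norm $O(h^{-n/2})$.
\end{proof}

We use the following standard facts \cite{Zw}. Let $\phi$ be a bounded sequence in $L^2$ with $(P-E_0)\phi\to0$. Then $h\nabla\phi$ and $h^2\nabla^2\phi$ are bounded in $L^2_{\rm loc}$. Along a subsequence, $\langle\Op(a)\phi,\phi\rangle\to\int a\,d\fm$ for real symbols $a$, where the semiclassical measure $\fm$ is carried by $\Sigma$ and has mass $\lim\|\phi\|^2$. No mass escapes when $M=\R^n$, because $U>E_0+\epsilon_0$ near infinity. If $a\in C_c^\infty(T^*M)$ vanishes near $\Sigma$, then $\|\Op(a)\phi\|\le C\|(P-E_0)\phi\|+Ch$.

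\subsection{Coordinates adapted to the orbit}
Near $\gamma$ the function $\rho=E_0-U$ is positive. Let $\tilde g=\rho g$ be the Jacobi metric. On $\Sigma$, the flow of $\tilde H=\rho^{-1}(H-E_0)=|\xi-A|^2_{\tilde g}-1$ is a time change of that of $H$. From now on $\gamma$ is parametrized by $\tilde g$-arclength $s$, with period $L$. We have $ds/dt=2\rho$.

Choose a $\tilde g$-orthonormal normal frame $\mathbf e_1,\dots,\mathbf e_d$ along $\gamma:\R\to M$ by solving $\tilde g(\nabla_s\mathbf e_j,\mathbf e_l)=-\frac12B(\mathbf e_j,\mathbf e_l)$. Use the Fermi coordinates $(s,z)\mapsto\exp^{\tilde g}_{\gamma(s)}\sum z_j\mathbf e_j(s)$. There is an orthogonal matrix $\mathsf O$ such that $(s+L,z)$ and $(s,\mathsf Oz)$ are the same point. We call a function \emph{periodic} if $f(s+L,z)=f(s,\mathsf Oz)$, and a vector $\zeta(s)\in\R^d$ periodic if $\mathsf O\zeta(s+L)=\zeta(s)$. Integrals in $s$ are taken over one period.

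Let $G(s,z)$ be the integral of $A$ along $\gamma$ from $0$ to $s$ and then along the normal geodesic to $(s,z)$. Let $(\sigma,\eta)$ be the components of $\xi-dG$. Then $\Gamma=\Gamma^+$, where
\[
\Gamma^\pm=\{z=0,\ \eta=0,\ \sigma=\pm1\}\subset\Sigma .
\]
Write the volume of $g$ as $J\,ds\,dz$, and set $\alpha=\rho^{-1}$ and $\beta=\rho^{-1}(\rho J)^{-(p-2)/2}$. Their restrictions to $z=0$ are denoted by $\alpha_0(s)$ and $\beta_0(s)$. Note that $\int\alpha_0\,ds=2T$.

\begin{lemma}\label{lem:nf}
Define $k(s)$ and the antisymmetric matrix $\Omega(s)$ by $k_j=2B(\mathbf e_j,\gamma')$ and $(\Omega z)_j=\sum_lz_lB(\mathbf e_l,\mathbf e_j)$. Then
\begin{equation}\label{eq:nf}
\tilde H=\sigma^2+|\eta|^2-1+(\sigma-1)\big(\sigma\,k\cdot z+\Omega z\cdot\eta\big)+H_2 ,
\end{equation}
where $H_2$ has degree at most two in $(\sigma,\eta)$ and coefficients $O(|z|^2)$. Define the symmetric matrix $K(s)$ by $H_2(s,z,1,0)=z\cdot Kz+O(|z|^3)$. Then $\cJ=\partial_s^2+K$ is invertible on periodic vectors.

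Moreover, after conjugation by $(\rho J)^{1/2}e^{-iG/h}$, the operator $\rho^{-1}(P-E_0)$ is given by \eqref{eq:nf} with $(\sigma,\eta)$ replaced by $(hD_s,hD_z)$, up to an operator of order at most two in $(hD_s,hD_z)$ with coefficients $O(h|z|+h^2)$.
\end{lemma}

\begin{proof}
Put $\tilde A=A-dG$. Modulo $O(|z|^2)$ we have $\tilde A_s=\frac12k\cdot z$ and $\tilde A_j=\frac12(\Omega z)_j$. We also have $\tilde g^{jl}=\delta_{jl}$ and, by the choice of the frame, $\tilde g^{sj}=\frac12(\Omega z)_j$. Since $\Gamma$ is an orbit, $\partial_z\tilde H=0$ on $\Gamma$, and this gives $\tilde g^{ss}=1+k\cdot z+O(|z|^2)$. This proves \eqref{eq:nf}.

On $\Sigma$, the difference $\sigma-1$ is of second order in $(z,\eta)$ near $\Gamma$. Hence the linearized flow is $z'=\eta$, $\eta'=-Kz$. By (H2) the self-adjoint operator $\cJ$ is injective, so it is invertible.

Finally, the conjugated operator equals $\sum(hD_a-\tilde A_a)\tilde g^{aa'}(hD_{a'}-\tilde A_{a'})-1$ plus $h^2$ times a smooth function. Reordering the factors produces no term of order $h$ at $z=0$, because $\Omega$ has zero trace.
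\end{proof}

If $k\equiv0$, then $\Gamma^-$ is also an orbit, and we say that we are in the \emph{reversible case}. Otherwise $k\ne0$ almost everywhere by (H3). At the points of $\Gamma^-$ where $k\neq0$, the field $X_H$ is not tangent to $\Gamma^-$, since $\partial_z\tilde H=2k$ there.

\subsection{The rescaled equation}
We set $E=E_0+he$ with $|e|\le1$, and
\[
b=h^\delta,\qquad\mu=h^{1-\delta},\qquad w=h^{(1+\delta)/2},\qquad\iota=w/b^4 .
\]
Here $\mu$ is the size of the nonlinear potential and $w$ is the width of the solution. Since $\delta\le1/7$, we have $\iota\le1$, and
\begin{equation}\label{eq:scales}
w=\iota b^4,\qquad\sqrt\mu=\iota b^3,\qquad h=b\mu=w\sqrt\mu,\qquad\mu/w\to0,\qquad\mu^2/h\to0 .
\end{equation}
Given a real periodic function $\lambda(s)$, define the phase
\[
\Phi=\frac{G+s}h+\frac1{2b}\int_0^s(\lambda+be\alpha_0).
\]
The \emph{profile} of a function $\phi$ on $M$ is $\psi(s,y)=w^{d/2}e^{-i\Phi}(\rho J)^{1/2}\phi$, evaluated at $z=wy$ and multiplied by a fixed cut-off in $z$ that equals $1$ near $\gamma$. It is periodic provided that
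\begin{equation}\label{eq:quant}
\frac1h\Big(L+\oint_\gamma A\Big)+\frac1{2b}\int\lambda\,ds+eT\in2\pi\Z .
\end{equation}
Near $\gamma$ the measure $|\phi|^2\,d\mathrm{vol}$ becomes $\alpha|\psi|^2\,ds\,dy$. By Lemma \ref{lem:nf}, the profile of $\rho^{-1}(P-E)\phi$ is $\mu\cP\psi$, where $\cP$ is the symmetric operator
\begin{equation}\label{eq:cP}
\cP=\frac{\sigma^2-1}\mu-\Delta-be\alpha+(\sigma-1)\Big(\frac b{\sqrt\mu}\,\sigma\,k\cdot y+b\,\Omega y\cdot D_y\Big)+b^2\cP_2 .
\end{equation}
In this formula $\Delta=\Delta_y$, and $\sigma$ stands for $1+hD_s+\frac\mu2(\lambda+be\alpha_0)$. The operator $\cP_2$ has order at most two in $(\sigma,\sqrt\mu D_y)$, with coefficients $O(\langle y\rangle^2)$.

A function with profile $w^{d/2}\mu^{1/(p-2)}v$ solves \eqref{eq:main} near $\gamma$ if and only if
\[
F(v,\lambda):=\cP v-\beta\cN(v)=0 .
\]
Since $\sigma-1=\mu\big(bD_s+\frac12(\lambda+be\alpha_0)\big)$, we obtain
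\begin{equation}\label{eq:F0}
F=F_0+w\mathcal R,\qquad F_0(v,\lambda)=-2ib\,\partial_sv-\Delta v+\lambda v+b^2(y\cdot Ky)v-\beta_0\cN(v).
\end{equation}
The remainder $\mathcal R$ has order at most two in $(bD_s,D_y)$. By \eqref{eq:scales} it has a Taylor expansion in $b$, whose coefficients are polynomial in $y$ and smooth in $(s,e,\iota)$.

\section{The limit problem}\label{sec:limit}

For $b=0$ and fixed $s$, the equation $F_0=0$ is solved by $q=(\lambda/\beta_0)^{1/(p-2)}Q(\sqrt\lambda\,y)$. Its mass is
\[
(q,q)=\beta_0^{-2/(p-2)}\lambda^\theta(Q,Q),\qquad\theta=\frac2{p-2}-\frac d2\ne0 .
\]
Let $\hat\lambda(s)>0$ be the function for which this mass is independent of $s$ and $\int\hat\lambda\,ds=1$. Since $J=\rho^{-n/2}$ on $\gamma$, we find that $\rho\hat\lambda=\Lambda$. For a parameter $\ell\in[\frac12,2]$ we put $\lambda_0=\ell\hat\lambda$. From now on $q$ and $\dot q=\partial_\lambda q$ are evaluated at $\lambda=\lambda_0(s)$.

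Consider the operators
\[
L_+=-\Delta+\lambda_0-(p-1)\beta_0q^{p-2},\qquad L_-=-\Delta+\lambda_0-\beta_0q^{p-2}.
\]
We recall the following facts \cite{Kw,MW,CGNT}. The operator $L_-$ is nonnegative, with kernel $\R q$. The operator $L_+$ has exactly one negative eigenvalue, and its kernel is spanned by the $\partial_jq$. Moreover $L_+\dot q=-q$ and $2\lambda_0(q,\dot q)=\theta(q,q)$. If $\theta<0$, there are $\nu_1>0$ and nonzero real radial functions $Y_1,Y_2$, decaying exponentially with their gradients, such that
\[
L_+Y_1=\nu_1Y_2,\qquad L_-Y_2=-\nu_1Y_1 ;
\]
see \cite{Gr,CMM}. They depend on $s$ through scaling. If $\theta>0$, we put $Y_2=0$.

Two potentials will appear, for waves that travel forwards and backwards along $\gamma$:
\[
\cW^+f=\beta_0q^{p-2}\Big(\frac p2f+\frac{p-2}2\bar f\Big),\qquad\cW^-f=\frac p2\beta_0q^{p-2}f .
\]
Put $\cH^\pm=-\Delta+\lambda_0-\cW^\pm$. Then $\cH^+(f_1+if_2)=L_+f_1+iL_-f_2$ for real $f_1,f_2$, and $\cH^-=\frac12(L_++L_-)$. Since $\beta_0q^{p-2}=\lambda_0Q^{p-2}(\sqrt{\lambda_0}\,y)$, we have
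\begin{equation}\label{eq:V}
\cV^\pm:=\lambda_0\partial_\lambda\cW^\pm=\cW^\pm+\tfrac12\,y\cdot\nabla\cW^\pm .
\end{equation}
Because $(\cH^-q,q)<0$, the lowest eigenvalue of $\cH^-$ is $(1-\nu_0)\lambda_0$ with a constant $\nu_0>1$. Let $Z$ be its positive normalized eigenfunction.

\begin{lemma}\label{lem:coer}
There are $c,C>0$ such that, for all $s$, $\ell$ and $f\in H^1(\R^d,\mathbb C)$,
\begin{align*}
(\cH^+f,f)&\ge c(f,f)-C\big[(f,q)^2+|(f,yq)|^2+(f,i\dot q)^2+(f,Y_2)^2\big],\\
(\cH^-f,f)&\ge c(f,f)-C\big[(f,Z)^2+(f,iZ)^2\big].
\end{align*}
\end{lemma}

\begin{proof}
The essential spectra lie in $[\lambda_0,\infty)$. So it suffices to show that each form is positive on the nonzero functions for which the bracket vanishes.

Take $Y=\dot q$ if $\theta>0$ and $Y=Y_1$ if $\theta<0$. Then $(L_+Y,Y)<0$; in the second case this number equals $-(L_-Y_2,Y_2)$. Since $L_+$ has index one, its form is nonnegative on $(L_+Y)^\perp$ and vanishes there only on $\ker L_+$. Here $L_+Y$ is a multiple of $q$ or of $Y_2$. The kernel is excluded by $(f,yq)=0$. The kernel of $L_-$ is excluded because $(q,\dot q)\ne0$.

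Finally, $\cH^-=L_++\frac{p-2}2\beta_0q^{p-2}$, and the second min-max value of $L_+$ is $0$. So the second min-max value of $\cH^-$ is positive.
\end{proof}

Let $\cS$ be the space of periodic functions of $(s,y)$, depending smoothly on $(\ell,e,\iota)$, each of whose derivatives is bounded by $C\langle y\rangle^Cq$ for some $C$. It contains $q$. It also contains the Taylor coefficients of $\cN(q+\sum_{j\ge1}b^jv_j)$ when $v_j\in\cS$.

\begin{lemma}\label{lem:S}
If $f\in\cS$ is real and orthogonal to $\ker L_\pm$ for every $s$, then $L_\pm^{-1}f\in\cS$.
\end{lemma}

\begin{proof}
By scaling we may take $\lambda_0=\beta_0=1$. Derivatives in $s$ and in the parameters then commute with $L_\pm^{-1}$. Since $Q'/Q\to-1$ at infinity, we have $L_\pm(|y|^{j+1}Q)\ge|y|^jQ$ for $j\geq0$ and large $|y|$. The maximum principle gives the pointwise bound, and interior estimates give the bounds on the $y$-derivatives.
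\end{proof}

\section{The approximation scheme}\label{sec:approx}

\subsection{A formal solution}
The linearization of $F$ at $b=0$ has a kernel. We remove it by replacing the corresponding components of the equation with conservation laws.

\begin{proposition}\label{prop:formal}
The equation $F(v,\lambda)=0$ has a formal solution
\[
v=q+ibv_1+\sum_{j\ge2}b^jv_j,\qquad\lambda=\lambda_0+\sum_{j\ge2}b^j\lambda_j .
\]
Here $v_j\in\cS$, and $v_1$ is real and independent of $e$. The $\lambda_j$, $j\geq2$, are real and periodic, have zero mean, and depend smoothly on $(s,\ell,e,\iota)$.
\end{proposition}

\begin{proof}
\textbf{Step 1: conservation laws.} Conservation of the current for the symmetric operator $\cP$ gives
\[
(F,iv)=-b\,\partial_s\mathcal M,\qquad
\mathcal M=\operatorname{Re}\int\bar v\Big[\tilde g^{ss}(\sigma-\tilde A_s)+\sum_j\tilde g^{sj}(\sqrt\mu D_{y_j}-\tilde A_j)\Big]v\,dy .
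\]
Thus $\mathcal M=(v,v)+O(b^4)$. Next put $X=(yv,v)$ and $\Pi=(\nabla v,iv)$. Integration by parts gives
\[
(F_0,iyv)=-bX'+\Pi,\qquad(F_0,\nabla v)=-b\Pi'-b^2KX .
\]
By \eqref{eq:F0}, the expression
\[
\mathcal E:=b^{-2}\big[(F,\nabla v)+b\,\partial_s(F,iyv)\big]=-\cJ X+O(b^2)
\]
is therefore a power series in $b$.

\textbf{Step 2: a nondegenerate system.} Let $\pi^\perp$ be, for each $s$, the orthogonal projection onto the complement of $iq,\partial_1q,\dots,\partial_dq$. We solve
\begin{equation}\label{eq:system}
\pi^\perp F=0,\qquad\mathcal M=m,\qquad\mathcal E=0,\qquad(v,iq)=0,\qquad\int\lambda\,ds=\ell
\end{equation}
for $v$, $\lambda$ and a constant $m$. At $b=0$ it is solved by $q$, $\lambda_0$ and $m_0=(q,q)$. The linearized system, with unknowns $f_1+if_2$, $\lambda_*$, $m_*$, prescribes the quantities
\[
L_+f_1+\lambda_*q,\quad L_-f_2,\quad2(q,f_1)-m_*,\quad\cJ(yq,f_1),\quad(f_2,q),\quad\int\lambda_*\,ds .
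\]
The first datum is orthogonal to $\nabla q$ and the second to $q$.

This system is uniquely solvable. By Lemma \ref{lem:S}, the second and fifth data determine $f_2$. The first determines $f_1-\lambda_*\dot q$ up to a term $\zeta(s)\cdot\nabla q$, and the fourth determines $\zeta$ by Lemma \ref{lem:nf}. The third gives $\lambda_*=\lambda_0m_*/(\theta m_0)$ plus a known function, and the last one fixes $m_*$.

Hence \eqref{eq:system} can be solved order by order. At order $b$ the only nonzero datum is the one for $L_-f_2$, which comes from $-2ib\,\partial_sq$. This gives the stated form of the first terms.

\textbf{Step 3: the equation holds.} We have $F=a_0(s)\,iq+a(s)\cdot\nabla q$ with formal series $a_0,a$. Also $(F,iv)=0$ and $(F,\nabla v)=-b\,\partial_s(F,iyv)$. If $(a_0,a)$ did not vanish, its lowest order term would contradict these two identities. So $F=0$.
\end{proof}

\subsection{The approximate solution}
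Choose $\ell_h\in[1,1+4\pi b)$ such that $h^{-1}(L+\oint A)+\ell_h/2b\in2\pi\Z$, and set
\[
\ell=\ell_h-2beT .
\]
Then \eqref{eq:quant} holds for all $e$. From now on $\partial_e$ includes this dependence of $\ell$ on $e$.

Put $R_h=(\log h)^2$. On $\{|y|\le2R_h\}$, powers of $\langle y\rangle$ cost only powers of $|\log h|$. We sum the two series there by Borel's procedure. The sum of the first is $q(1+o(1))$, so it does not vanish and $\cN$ is smooth along it. We multiply it by $\omega(|y|/R_h)$. We keep the names $v$ and $\lambda$ for the resulting functions. Since $q=O(h^\infty)$ for $|y|\ge R_h$, the cut-off produces errors $O(h^\infty)$.

Let $u_e$ be the function on $M$, supported near $\gamma$, with profile $w^{d/2}\mu^{1/(p-2)}v$. Then
\begin{equation}\label{eq:err}
(P-E)u_e-\cN(u_e)=O(h^\infty)\quad\text{in }L^2\cap L^\infty ,
\end{equation}
and the same holds for the $e$-derivative of the left side. Also $\|u_e\|^2\asymp\mu^{2/(p-2)}w^d$.

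For explicit functions of $(s,y)$, the notation $O(\varepsilon)$ will mean that each derivative is bounded by $C\varepsilon e^{-c|y|}$. Proposition \ref{prop:formal} gives $|v|^{p-2}=q^{p-2}+O(b^2)$. The function $\vartheta=\partial_e\Phi$ depends only on $s$ and is periodic. With $Y=b^{-1}\partial_ev$, we have
\begin{equation}\label{eq:de}
\vartheta'=\tfrac12\alpha_0-T\hat\lambda+O(b),\qquad Y=-2T\hat\lambda\,\dot q+O(b).
\end{equation}
We extend $\vartheta$ to $M$ by a fixed cut-off in $z$.

The linearized operator is
\[
\cL=P-E-W,\qquad W\phi=\cN'(u_e)\phi=\tfrac p2|u_e|^{p-2}\phi+\tfrac{p-2}2|u_e|^{p-4}u_e^2\,\bar\phi .
\]
It is real-linear and self-adjoint. We have $\|W\|=O(\mu)$, and $W$ is $C^1$ in $e$. The profile of $\rho^{-1}\cL\phi$ is $\mu F'\psi$, where $F'=\cP-\beta\cN'(v)$. Gauge invariance and \eqref{eq:err} give
\begin{equation}\label{eq:null}
\cL(iu_e)=O(h^\infty),\qquad\partial_e\big[\cL(iu_e)\big]=O(h^\infty),\qquad\cL\,\partial_eu_e=hu_e+O(h^\infty).
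\end{equation}

\section{Asymptotic estimates}\label{sec:asym}

For $\epsilon>0$ we define a set $I_\epsilon$ of admissible values of $e$. In the non-reversible case, $I_\epsilon=[-1,1]$. In the reversible case,
\[
I_\epsilon=\{e\in[-1,1]:\dist(\Xi(e),2\pi\Z)\ge\epsilon\},\qquad\Xi(e)=\frac{2L}h+\frac{(1+\nu_0)\ell_h}{2b}+(1-\nu_0)Te .
\]
Since $\nu_0>1$, the set $I_\epsilon$ is a union of boundedly many intervals, and its complement in $[-1,1]$ has measure $O(\epsilon)$. The next proposition says that all small eigenvalues of $\cL$, except the one due to gauge invariance, move in the same direction.

\begin{proposition}\label{prop:cross}
For every $\epsilon>0$ there is $c>0$ such that the following holds for small $h$ and all $e\in I_\epsilon$. If $\phi\in D(P)$ satisfies $\|\phi\|=1$, $\|\cL\phi\|\le h^2$ and $|\langle\phi,iu_e\rangle|\le\frac12\|u_e\|$, then
\[
\mathcal C:=-h^{-1}\langle(\partial_e\cL)\phi,\phi\rangle\ge c .
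\]
\end{proposition}

The proof takes the rest of this section. We consider an arbitrary sequence of such $h\to0$, $e$ and $\phi$. It suffices to show that $\liminf\mathcal C>0$ along a subsequence.

We first normalize the profile $\psi$ of $\phi$. By \eqref{eq:de}, the integral $\int(v,Y)\,ds$ stays away from zero. So we can subtract from $\phi$ a real multiple of $iu_e$, of bounded norm, to arrange that
\begin{equation}\label{eq:norm}
\int(\psi,iY)\,ds=0 .
\end{equation}
Afterwards $\frac12\le\|\phi\|\le C$ and $\|\cL\phi\|\le2h^2$. By \eqref{eq:null}, $(\partial_e\cL)iu_e=-\cL(i\partial_eu_e)+O(h^\infty)$, and $\|\partial_eu_e\|\le C\|u_e\|$. Hence $\mathcal C$ changes only by $O(h)$.

Since $(P-E_0)\phi=O(\mu)$, we may assume that $\phi$ has a semiclassical measure $\fm$ on $\Sigma$, of mass at least $\frac14$. We may also assume that $\vartheta$ converges in $C^2$.

\subsection{Estimates at the macroscopic scale}

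\begin{lemma}\label{lem:inv}
The restriction of $\fm$ to $\Sigma\setminus\Gamma$ is invariant under the flow of $H$. In the non-reversible case, $\fm(\Gamma^-)=0$.
\end{lemma}

\begin{proof}
Let $a\in C_c^\infty(T^*M\setminus\Gamma)$ be real, and let $\mathsf A$ be a self-adjoint quantization of $a$. We must show that $\int X_Ha\,d\fm=0$. Multiplying $a$ by $\omega((H-E_0)/\epsilon')$ does not change this integral, so we may assume that $a$ is supported as close to $\Sigma$ as we wish. The quantity $2h^{-1}\langle(P-E)\phi,i\mathsf A\phi\rangle$ tends to $\int X_Ha\,d\fm$. It therefore suffices to prove that $\langle W\phi,i\mathsf A\phi\rangle=o(h)$.

Locally, $W\phi=W_1\phi+W_2e^{2i(G+s)/h}\bar\phi$ with $W_1$ real. Both $W_j$ are supported within $o(1)$ of $\gamma$, and they satisfy $|W_j|\le C\mu$ and $|\nabla W_j|\le C\mu/w$. The kernel of $\mathsf A$ decays rapidly at scale $h$ off the diagonal, so Schur's test gives $\|[\mathsf A,W_j]\|\le Ch\mu/w=o(h)$. This settles the term with $W_1$.

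For the other term we use
\[
\mathsf A\big(e^{2i(G+s)/h}\bar\phi\big)=e^{2i(G+s)/h}\,\overline{\Op(a^*)\phi}+O(h),\qquad a^*(x,\xi)=a\big(x,2d(G+s)-\xi\big).
\]
Above a point of $\gamma$, the set $\Sigma$ is a sphere and $d(G+s)$ is its point on $\Gamma$. The reflection of a sphere through one of its points meets the sphere only at that point. Hence $a^*$ vanishes near $\Sigma$ above a neighbourhood of $\gamma$, and $\Op(a^*)\phi=O(\mu)$ there. The term with $W_2$ is thus $O(\mu^2)+o(h)=o(h)$, by \eqref{eq:scales}.

In the non-reversible case, every trajectory meets $\Gamma^-$ in a null set of times. Indeed, the intersections at points where $k\ne0$ are isolated. The others correspond to a null set of values of $s$, and $ds/dt\ne0$ on $\Gamma^-$. Averaging the indicator function of $\Gamma^-$ along the flow gives $\fm(\Gamma^-)=0$.
\end{proof}

\begin{lemma}\label{lem:C}
Put $M_\pm=\int_{\Gamma^\pm}\rho\hat\lambda\,d\fm$. Then
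\[
\mathcal C=\fm\big(\Sigma\setminus(\Gamma^+\cup\Gamma^-)\big)+2T\Big[M_++M_--\int(\cV^+\psi,\psi)\,ds\Big]+o(1).
\]
\end{lemma}

\begin{proof}
We have $-\partial_e\cL=h+\partial_eW$ and $\langle W\phi,\phi\rangle=\mu\int(\beta\cN'(v)\psi,\psi)\,ds$. Differentiate this identity in $e$ with $\phi$ fixed, so that $\partial_e\psi=-i\vartheta\psi$. By Proposition \ref{prop:formal}, \eqref{eq:V} and $\ell=1+O(b)$,
\[
\langle(\partial_eW)\phi,\phi\rangle=-2\langle W\phi,i\vartheta\phi\rangle-2Th\int(\cV^+\psi,\psi)\,ds+O(bh).
\]
Next,
\[
2\langle W\phi,i\vartheta\phi\rangle=2\langle(P-E)\phi,i\vartheta\phi\rangle+O(h^2)=h\int X_H\vartheta\,d\fm+o(h).
\]
By Lemma \ref{lem:inv}, only $\Gamma$ contributes to the last integral. On $\Gamma$, \eqref{eq:de} gives $X_H\vartheta=2\rho\vartheta'\to1-2T\rho\hat\lambda$. Therefore
\[
\mathcal C=\fm(\Sigma\setminus\Gamma)+2TM_+-2T\int(\cV^+\psi,\psi)\,ds+o(1).
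\]
It remains to see that $\fm(\Gamma^-)=2TM_-$. Both sides vanish in the non-reversible case. In the reversible case $\fm|_{\Gamma^-}$ is a multiple of $dt$ by invariance, and $\int_0^T2\rho\hat\lambda\,dt=1$.
\end{proof}

\subsection{Only two frequencies are present near the curve}
We introduce the commuting operators
\[
\sigma_0=1+hD_s,\qquad\tau_\pm=(\sigma_0\mp1)/\mu .
\]
Thus $\tau_+=bD_s$ and $\tau_-=bD_s+2/\mu$. Their functions are convolutions in $s$. They commute with radial multipliers in $y$ and in $D_y$. For fixed $R$, the operators $\omega(\tau_\pm/R)$ commute with smooth functions of $s$ up to $O(b)$. In the limit $h\to0$, the operator $\sigma_0$ acting on profiles has symbol $\sigma$.

We know that $F'\psi=O(h^2/\mu)$ near $\gamma$, and that $\psi$ has two bounded derivatives of the form $\sigma_0$ or $\sqrt\mu D_y$. So \eqref{eq:cP} gives, in $L^2(|y|\le 4R_1)$ for each fixed $R_1$,
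\begin{equation}\label{eq:E}
\frac{\sigma_0^2-1}\mu\psi-\Delta\psi+\sigma_0(\lambda_0\psi)-\cW^+\psi+(\sigma_0-1)\Big(\frac b{\sqrt\mu}\,\sigma\,k\cdot y\,\psi+b\,\Omega y\cdot D_y\psi\Big)=O(b).
\end{equation}
Since $\Omega$ has zero trace, the term containing it is $b\dv_y$ of a function bounded in $L^2(|y|\le4R_1)$.

Put $\psi^R_+=\omega(\tau_+/R)\psi$. Put $\psi^R_-=\omega(\tau_-/R)\psi$ in the reversible case, and $\psi^R_-=0$ otherwise.

\begin{lemma}\label{lem:tube}
For every $R_0$, we have $\displaystyle\lim_{R\to\infty}\limsup_{h\to0}\|\psi-\psi^R_+-\psi^R_-\|_{L^2(|y|\le R_0)}=0$.
\end{lemma}

\begin{proof}
\textbf{Step 1: an inequality in $\R^d$.} Let $\kappa^2\in\R$ with $|\kappa^2|\ge1$, and let $0<t<\frac12$. We claim that
\begin{equation}\label{eq:lap}
\|f\|_{L^2(|y|\le R_0)}\le C\sqrt{R_0t}\,\|f\|+Ct^{-1}\big\|(|D_y|+|\kappa|)^{-1}(\Delta+\kappa^2)f\big\| .
\end{equation}
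This is clear if $\kappa^2<0$. Otherwise, the second term controls the part of $f$ with frequencies outside the shell $\big||\eta|-|\kappa|\big|\le t$. Split the shell into $d$ pieces, on the $j$-th of which $|\eta_j|\ge|\eta|/\sqrt d$. Lines in the direction $\eta_j$ meet this piece in sets of measure $O(t)$. By the Cauchy--Schwarz inequality, the corresponding part of $f$ has norm at most $C\sqrt t\,\|f\|$ in $L^\infty_{y_j}L^2$. This proves \eqref{eq:lap}.

\textbf{Step 2: application to $\psi$.} Take $\kappa^2=(1-\sigma_0^2)/\mu=-\mu\tau_+\tau_-$ and $f=\omega(|y|/R_1)\psi$, with $R_1\ge R_0$. By \eqref{eq:E},
\[
(\Delta+\kappa^2)f=f_1+\dv_yf_2+\frac b{\sqrt\mu}(\sigma_0-1)f_3 .
\]
Here $\limsup\|f_1\|\le C$ and $\limsup\|f_2\|\le C/R_1$, with $C$ independent of $R_1$. Also $\|f_3\|\le CR_1$, and $f_3=0$ in the reversible case.

Let $\mathsf M=1-\omega(\tau_+/R)-\omega(\tau_-/R)$ in the reversible case. Otherwise let $\mathsf M=1-\omega(\tau_+/R)-\omega((\sigma_0+1)/\epsilon')$, with $\epsilon'>0$ small. Since $\tau_--\tau_+=2/\mu$, we have $|\kappa^2|\ge\min|\tau_\pm|\ge R$ on the support of $\mathsf M$. In the non-reversible case we also have there
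\[
\frac b{\sqrt\mu}\,\frac{|\sigma_0-1|}{|\kappa|}=b\,\Big|\frac{\sigma_0-1}{\sigma_0+1}\Big|^{1/2}\le\frac{Cb}{\sqrt{\epsilon'}} .
\]
We apply \eqref{eq:lap} to each Fourier mode in $s$ of $\mathsf Mf$ and sum. This gives
\[
\limsup_{h\to0}\|\mathsf M\psi\|_{L^2(|y|\le R_0)}\le C\sqrt{R_0t}+Ct^{-1}\big(R^{-1/2}+R_1^{-1}\big).
\]
We let $R_1\to\infty$, then $R\to\infty$, then $t\to0$. This settles the reversible case. In the other case it remains to note that
\[
\limsup_{h\to0}\big\|\omega((\sigma_0+1)/\epsilon')\psi\big\|^2_{L^2(|y|\le R_0)}\le C\,\fm\big(z=0,\ |\sigma+1|\le2\epsilon'\big).
\]
As $\epsilon'\to0$, the right side tends to $C\fm(\Gamma^-)=0$.
\end{proof}

\subsection{Orthogonality relations}

\begin{lemma}\label{lem:orth}
For fixed $R$, the following functions of $s$ are $O(b)$ in $L^2$:
\[
(\psi_+^R,q),\qquad(\psi_+^R,yq),\qquad(\psi_+^R,i\dot q),\qquad(\psi_-^R,Z),\qquad(\psi_-^R,iZ).
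\]
\end{lemma}

\begin{proof}
For periodic $\zeta(s)$ put $\|\zeta\|_\pm=\sum_{j\le2}\|\tau_\pm^j\zeta\|$. It suffices to prove that
\begin{align}
\int(\psi,af)\,ds&=O(b)\|a\|_+&&\text{for real $a$ and }f=q,\ yq,\ i\dot q,\label{eq:o+}\\
\int(\psi,aZ)\,ds&=O(b)\|a\|_-&&\text{for complex $a$, in the reversible case.}\label{eq:o-}
\end{align}
When $f=yq$, $a$ is a periodic vector. Indeed, we apply these bounds to $\omega(\tau_\pm/R)a$, whose norm $\|\cdot\|_\pm$ is at most $C_R\|a\|$, and move the multiplier onto $\psi$ at a cost $O(b)\|a\|$.

The tool is the identity
\begin{equation}\label{eq:test}
\int(\psi,F'f)\,ds=O(w^2)\|f\| ,
\end{equation}
which follows from $\|\cL\phi\|\le2h^2$ and $h^2/\mu=w^2$. It holds for $f$ supported in $|y|\le2R_h$. The exponentially decaying test functions used below can be cut off there with errors $O(h^\infty)$. We write $F_0'$ for the linearization of $F_0$ at $v$, and recall that $F_0(v,\lambda)=O(w)$. In Steps 1--3 the test functions $\zeta$ are real, and errors are measured in $L^2$.

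\textbf{Step 1: mass.} Gauge invariance gives $F_0'(iv)=iF_0(v,\lambda)$. Hence, by \eqref{eq:F0},
\[
F'(i\zeta v)=2b\zeta'v+O(w)\|\zeta\|_+ .
\]
So $\int\zeta'(\psi,v)\,ds=O(w/b)\|\zeta\|_+$. The last identity in \eqref{eq:null} reads
\begin{equation}\label{eq:FY}
F'(i\vartheta v+bY)=b\alpha v+O(h^\infty),
\end{equation}
and gives $\int\alpha_0(\psi,v)\,ds=O(w/b)$. Every periodic $a$ is the sum of a derivative and a constant multiple of $\alpha_0$. Therefore
\begin{equation}\label{eq:mass}
\int a\,(\psi,v)\,ds=O(w/b)\|a\|_+ .
\end{equation}

\textbf{Step 2: phase.} By Step 1 and \eqref{eq:FY}, $F'Y=(\alpha_0-2\vartheta')v+O(w/b)$. Hence
\[
F'(\zeta Y)=-2ib\zeta'Y+\zeta(\alpha_0-2\vartheta')v+O(w/b)\|\zeta\|_+ .
\]
With \eqref{eq:mass} this yields $\int\zeta'(\psi,iY)\,ds=O(w/b^2)\|\zeta\|_+$. By \eqref{eq:norm}, we get $\int a\,(\psi,iY)\,ds=O(w/b^2)\|a\|_+$ for all periodic $a$.

\textbf{Step 3: position.} We have
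\[
F_0'(\nabla v)=\nabla F_0(v,\lambda)-2b^2(Ky)v,\qquad F_0'(iyv)=iyF_0(v,\lambda)-2i\nabla v .
\]
For a periodic vector $\zeta$ it follows that
\[
F'\big(\zeta\cdot\nabla v-ib\,\zeta'\cdot y\,v\big)=-2b^2(\cJ\zeta)\cdot y\,v+O(w)\big(\|\zeta\|_++\|\zeta'\|_+\big).
\]
Taking $\zeta=\cJ^{-1}a$, we obtain $\int a\cdot(\psi,yv)\,ds=O(w/b^2)\|a\|_+$.

Now $w\le b^4$, $v=q+O(b)$ and $Y=-2T\hat\lambda\dot q+O(b)$. So Steps 1--3 prove \eqref{eq:o+}.

\textbf{Step 4: the backward mode.} Assume that $k\equiv0$. Consider the self-adjoint operator
\[
\mathcal D=2\tau_-+(1+\nu_0)\lambda_0+2be\alpha_0
\]
on complex periodic functions of $s$. Its spectrum is $\frac{2b}L(\Xi(e)+2\pi\Z)$. Since $e\in I_\epsilon$, the function $\zeta=\mathcal D^{-1}a$ satisfies $\|\zeta\|_-\le C(\epsilon b)^{-1}\|a\|_-$.

Because $(\partial_sZ,Z)=0$, there is a radial, exponentially decaying $Z_1$ such that
\[
\big(\cH^--(1-\nu_0)\lambda_0\big)Z_1=-2i\,\partial_sZ .
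\]
Put $f=\zeta(Z+bZ_1)$. In \eqref{eq:cP} we write $\sigma=-1+\mu\big(\tau_-+\frac12(\lambda+be\alpha_0)\big)$. The operator $\Omega y\cdot D_y$ annihilates radial functions. Moreover $\lambda=\lambda_0+O(b^2)$ and $\beta|v|^{p-2}=\beta_0q^{p-2}+O(b^2)$. Hence the complex-linear part of $F'$ acts on $f$ as $-\mathcal D+\cH^--(1-\nu_0)\lambda_0+O(b^2)$. By the choice of $Z_1$,
\[
F'f=-a(Z+bZ_1)+f^\sharp+O(b^2)\|\zeta\|_-,\qquad f^\sharp=-\tfrac{p-2}2\beta|v|^{p-4}v^2\,\bar f .
\]
On $\bar\zeta$ the operator $\sigma_0$ acts as $3+O(\mu)$. Thus \eqref{eq:cP} gives $\mu F'f^\sharp=8f^\sharp+O(\mu)\|\zeta\|_-$. We now apply \eqref{eq:test} to $f-\frac\mu8f^\sharp$ and obtain \eqref{eq:o-}.
\end{proof}

\subsection{The virial estimate}
Put $\psi_\pm=\omega(|y|/R_1)\psi^R_\pm$. A further radius $r$ will be used. We write $o_*(1)$ for a quantity that tends to zero when we let successively $h\to0$, $R_1\to\infty$, $r\to\infty$ and $R\to\infty$.

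\begin{lemma}\label{lem:vir}
There is $c\in(0,1)$ such that
\[
\int(\cV^\pm\psi_\pm,\psi_\pm)\,ds\le(1-c)\int\lambda_0(\psi_\pm,\psi_\pm)\,ds+o_*(1).
\]
\end{lemma}

\begin{proof}
For the lower sign we may assume that $k\equiv0$.

\textbf{Step 1: the limit equations.} We apply $\omega(\tau_\pm/R)$ to \eqref{eq:E}. We have $(\sigma_0^2-1)/\mu=\pm2\tau_\pm+\mu\tau_\pm^2$. For the upper sign, $\sigma_0-1=O(\mu R)$ on the support of the multiplier, so the terms with $k$ and $\Omega$ are $O(\sqrt\mu)$. The multiplier then has a real kernel, so it commutes with $\cW^+$ up to $O(b)$.

For the lower sign, $\omega(\tau_-/R)\bar\psi$ is the conjugate of a part of $\psi$ on which $\sigma_0=3+O(\mu R)$. It tends to zero in $L^2(|y|\le4R_1)$, because $|\sigma|\le1$ on $\Sigma\cap\{z=0\}$. So $\cW^+$ is replaced by $\cW^-$.

In both cases $\Delta\psi_\pm^R$ is the sum of a function of norm at most $C_R+o(1)$ and the divergence of a function that tends to zero. By Caccioppoli's inequality, $\|\nabla\psi_\pm^R\|_{L^2(|y|\le2R_1)}\le C_R+o(1)$. Next, $\omega(\tau_-/R)\,\Omega\,(1-\omega(\tau_-/2R))=O(b^\infty)$, while $\|\nabla\psi\|=O(\mu^{-1/2})$. The gradient bound for $\psi_-^{2R}$ therefore shows that the term with $\Omega$ is $O(b)$ in $L^2$ for the lower sign too. Multiplying by $\omega(|y|/R_1)$, we conclude that
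\begin{equation}\label{eq:lim}
\big\|(\pm2\tau_\pm\pm\lambda_0-\Delta-\cW^\pm)\psi_\pm\big\|\le C_R/R_1+o(1),\qquad\|\nabla\psi_\pm\|\le C_R+o(1).
\end{equation}

\textbf{Step 2: the unstable direction.} Suppose that $\theta<0$. Put $z_1=(\psi_+,Y_2)$ and $z_2=(\psi_+,iY_1)$. Testing \eqref{eq:lim} against $Y_1$ and $iY_2$ gives, in $L^2(ds)$,
\[
2bz_2'+\nu_1z_1=o_*(1),\qquad2bz_1'+\nu_1z_2=o_*(1).
\]
Multiply the first relation by $z_1$ and the second by $z_2$, add, and integrate over a period. This gives $\|z_1\|=o_*(1)$.

Put $\chi=\omega(|y|/r)$. Together with Lemma \ref{lem:orth}, this shows that the brackets in Lemma \ref{lem:coer}, evaluated at $\chi\psi_\pm$, have integral $o_*(1)$. Hence
\begin{equation}\label{eq:pos}
\int(\cH^\pm\chi\psi_\pm,\chi\psi_\pm)\,ds\ge c\,\|\chi\psi_\pm\|^2+o_*(1).
\end{equation}

\textbf{Step 3: the virial identity.} Let $X$ be the gradient of a convex radial function, with $X=y$ for $|y|\le2r$, $|X|\le Cr$, $|\nabla X|\le C$ and $|\Delta\dv X|\le Cr^{-2}$. We pair \eqref{eq:lim} with $X\cdot\nabla\psi_\pm+\frac12(\dv X)\psi_\pm$. The operator $X\cdot\nabla+\frac12\dv X$ is antisymmetric and commutes with $\tau_\pm$ and $\lambda_0$, so these two terms disappear. We get
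\[
\iint\Big(\nabla X(\nabla\psi_\pm,\nabla\bar\psi_\pm)-\tfrac14\Delta\dv X\,|\psi_\pm|^2\Big)+\tfrac12\int\big((X\cdot\nabla\cW^\pm)\psi_\pm,\psi_\pm\big)\,ds=o_*(1).
\]
We have $\nabla X\ge\chi^2\,\mathrm{Id}$, and $\cW^\pm$ decays exponentially. Therefore
\[
-\tfrac12\int\big((y\cdot\nabla\cW^\pm)\psi_\pm,\psi_\pm\big)\,ds\ge\|\chi\nabla\psi_\pm\|^2+o_*(1)=\|\nabla(\chi\psi_\pm)\|^2+o_*(1).
\]
By \eqref{eq:V}, it follows that
\[
\int\big((\lambda_0-\cV^\pm)\psi_\pm,\psi_\pm\big)\,ds\ge\int(\cH^\pm\chi\psi_\pm,\chi\psi_\pm)\,ds+\iint\lambda_0(1-\chi^2)|\psi_\pm|^2+o_*(1).
\]
The lemma follows from \eqref{eq:pos}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cross}]
By Lemma \ref{lem:tube} and the decay of $\cV^+$, we may replace $\psi$ by $\psi_++\psi_-$ in $\int(\cV^+\psi,\psi)\,ds$, with an error $o_*(1)$. The products $\psi_+\bar\psi_-$, $\psi_+\psi_-$ and $\psi_-^2$ oscillate in $s$ at frequencies of order $1/h$, so they contribute $o(1)$. Hence
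\[
\int(\cV^+\psi,\psi)\,ds=\sum_\pm\int(\cV^\pm\psi_\pm,\psi_\pm)\,ds+o_*(1).
\]

Next fix $\epsilon'>0$. For small $h$, the function $\psi_\pm$ is obtained from $\omega(|z|/\epsilon')\,\omega((\sigma_0\mp1)/\epsilon')\psi$ by applying two contractions that commute with $\sqrt{\lambda_0}$ up to $O(b)$. Therefore
\[
\limsup_{h\to0}\int\lambda_0(\psi_\pm,\psi_\pm)\,ds\le\int_{\{|z|\le2\epsilon',\ |\sigma\mp1|\le2\epsilon'\}}\rho\hat\lambda\,d\fm .
\]
The right side tends to $M_\pm$ as $\epsilon'\to0$. Lemmas \ref{lem:C} and \ref{lem:vir} now give
\[
\liminf\mathcal C\ge\fm\big(\Sigma\setminus(\Gamma^+\cup\Gamma^-)\big)+2Tc\,(M_++M_-).
\]
This is positive, because $\fm(\Sigma)\ge\frac14$ and $\rho\hat\lambda>0$.
\end{proof}

\section{Solutions of the initial problem}\label{sec:sol}

\subsection{Non-resonant energies}
Let $\Pi_e$ be the orthogonal projection onto $\R\,iu_e$, and put $\tilde\cL=\cL+\Pi_e$. Let $\mathcal E_h$ be the set of $E=E_0+he$, $|e|\le1$, for which $\tilde\cL$ has no spectrum in $[-h^{n+2},h^{n+2}]$.

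\begin{proposition}\label{prop:gap}
We have $|\mathcal E_h|/2h\to1$. For $E\in\mathcal E_h$, the inverse of $\tilde\cL$ has norm $O(h^{-2n-2})$ on $L^2\cap L^\infty$.
\end{proposition}

\begin{proof}
Let $\mathsf e_1(e)\le\mathsf e_2(e)\le\dots$ be the min-max values of $\tilde\cL$. We have $\tilde\cL\ge P-E_0-C\mu$. By Lemma \ref{lem:P}(i), there are $O(h^{-n})$ indices $j$ for which $\mathsf e_j(e)<\epsilon_0/2$ for some $e$, and such values are isolated eigenvalues of finite multiplicity. The $\mathsf e_j$ are Lipschitz. For almost every such $e$ we have $\mathsf e_j'(e)=\langle(\partial_e\tilde\cL)\phi,\phi\rangle$ for some normalized eigenfunction $\phi$; see \cite{Ka}.

Fix $\epsilon>0$. Suppose that $e\in I_\epsilon$ and $|\mathsf e_j(e)|\le2h^{n+2}$. Pairing the eigenvalue equation with $iu_e$ and using \eqref{eq:null}, we get $\Pi_e\phi=O(h^\infty)$. Hence $\|\cL\phi\|\le h^2$ and $\langle(\partial_e\Pi_e)\phi,\phi\rangle=O(h^\infty)$. Proposition \ref{prop:cross} gives $\mathsf e_j'(e)\le-ch/2$ for almost every such $e$.

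So on each interval of $I_\epsilon$, the function $\mathsf e_j$ crosses $[-h^{n+2},h^{n+2}]$ at most once, and it stays there for a length $O(h^{n+1})$. Summing over $j$, the excluded values of $e$ have measure $O(\epsilon)+O_\epsilon(h)$. Since $\epsilon$ is arbitrary, the first assertion follows.

If $\tilde\cL\phi=f$, then $\|\phi\|\le h^{-n-2}\|f\|$ and $\|\Pi_e\phi\|_\infty\le Cw^{-d/2}\|\phi\|$. Lemma \ref{lem:P}(ii) gives the second assertion.
\end{proof}

\subsection{Back to the nonlinear equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E\in\mathcal E_h$. We solve
\begin{equation}\label{eq:fix}
\tilde\cL\phi=-\big[(P-E)u_e-\cN(u_e)\big]+\big[\cN(u_e+\phi)-\cN(u_e)-\cN'(u_e)\phi\big].
\end{equation}
The map $\cN'$ is H\"older continuous of exponent $\min(1,p-2)$ on bounded sets. So on the ball of radius $h^N$ in $L^2\cap L^\infty$, the second bracket has Lipschitz constant $O(h^{N\min(1,p-2)})$. The first bracket is $O(h^\infty)$ by \eqref{eq:err}. For $N$ large, Proposition \ref{prop:gap} and the contraction principle give a solution $\phi$ in this ball, and $\phi=O(h^\infty)$.

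The function $u=u_e+\phi$ satisfies
\[
(P-E)u-\cN(u)=-\Pi_e\phi=t\,iu_e
\]
for some $t\in\R$. The left side is orthogonal to $iu$, whereas $\langle iu_e,iu\rangle>0$. Hence $t=0$ and $u$ solves \eqref{eq:main}. It belongs to $C^2$ by elliptic regularity.

It remains to check (i)--(iii), and we may do so for $u_e$. We have
\[
|u_e|=\mu^{\frac1{p-2}}\Big[(\rho\hat\lambda)^{\frac1{p-2}}Q\big(\hat\lambda^{1/2}|z|/w\big)+o(1)\Big].
\]
Also $\rho\hat\lambda=\Lambda$, and $|z|=\sqrt\rho\,\dist(x,\gamma)(1+o(1))$ on the support of $u_e$. This gives (i). The support lies within $CwR_h=o(h^{1/2})$ of $\gamma$, which gives (ii).

Finally, $\|(hD-d(G+s))u_e\|=O(\sqrt\mu)\|u_e\|$. So every semiclassical measure of $u_e/\|u_e\|$ is carried by $\Gamma$. Its projection on $\gamma$ is proportional to $\alpha_0(q,q)\,ds=2(q,q)\,dt$, and $(q,q)$ is constant. This proves (iii).
\end{proof}

\section{Nonlinear eigenfunctions of the Laplacian}\label{sec:geo}

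\begin{proof}[Proof of Theorem \ref{thm:geo}]
(i) We apply Theorem \ref{thm:main} with $A=0$, $U=0$, $E_0=1$ and $h=1/j$, $j\in\mathbb N$. Condition (H3) holds trivially. If $u$ solves \eqref{eq:main} with energy $E$, then $j^{2/(p-2)}u$ solves \eqref{eq:eig} with energy $j^2E$. The rescaled windows $[j^2-j,j^2+j]$ tile the half-line, and the proportion of admissible energies in them tends to one. The size of the solutions and their semiclassical measure are given by Theorem \ref{thm:main}.

(ii) In negative curvature all closed geodesics are hyperbolic, and hence nondegenerate. By a theorem of Sigmund \cite{Si}, every invariant probability measure is the weak limit of the invariant probability measures on a sequence of prime closed geodesics $\Gamma_j$. These are simple by assumption. We apply (i) to $\Gamma_j$, with exponents $\delta_j\to0$. We then choose an admissible energy $E_j$ so large that the solution reproduces the measure on $\Gamma_j$ within $1/j$ on the first $j$ elements of a countable dense set of symbols. For $E_j$ large we also have $E_j^{1/2}\le\|u\|_\infty^{p-2}\le E_j^{1/2+\delta_j}$. This sequence has the required properties.

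(iii) With $h=E^{-1/2}$, equation \eqref{eq:eig} gives
\[
\|(-h^2\Delta-1)u\|\le h^2\|u\|_\infty^{p-2}\|u\|=o\big(h/|\log h|\big)\|u\| .
\]
In negative curvature, a semiclassical measure of quasimodes of width $o(h/|\log h|)$ cannot be carried by a closed geodesic; see \cite{An,AN} and the discussion in \cite[Section 1]{EN}.
\end{proof}

\end{document}
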